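\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{conj}{Conjecture}[section]

\numberwithin{equation}{section}

\def\Per{{\rm Per}}
\def\Vol{{\rm Vol}}
\def\RR{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Log-Convex Density Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chambers' theorem that centered balls are isoperimetric in $\RR^n$ with a smooth, radial, log-convex density, and of the description of all minimizers. After spherical symmetrization, both follow from one differential inequality along the generating curve.
\end{abstract}
\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
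\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{density} on $\RR^n$ is a positive function $f$ used to weight both perimeter and volume. For a set $A$ of locally finite perimeter, with essential boundary $\partial A$, we write
$$\Per(A) = \int_{\partial A} f \, d\mathcal{H}^{n-1} \qquad \text{and} \qquad \Vol(A) = \int_A f \, d\mathcal{H}^n.$$
We call $A$ an \emph{isoperimetric region} if $0<\Vol(A)<\infty$ and no set of the same weighted volume has smaller weighted perimeter.

For which radial densities $f(x)=e^{g(|x|)}$ are the balls centered at the origin isoperimetric? Rosales, Ca\~nete, Bayle and Morgan \cite[Theorem 3.10]{RCBM} showed by a second variation computation that $g$ must be convex. Brakke conjectured that this is enough \cite[Conjecture 3.12]{RCBM}.

\begin{conj}[Log-Convex Density Conjecture]
If a density on $\RR^n$ is smooth, radial and log-convex, then every centered ball is an isoperimetric region.
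\end{conj}

Chambers \cite{Ch} proved the conjecture and determined the equality cases. The purpose of this article is to give a simpler proof of his two theorems.

\begin{thm}[Centered Balls are Isoperimetric]
\label{thm:main}
Let $n \geq 1$ and $f(x)=e^{g(|x|)}$, where $g:\RR\to\RR$ is smooth, even and convex. Then every ball centered at the origin is an isoperimetric region in $\RR^n$ with density $f$.
\end{thm}

We keep these hypotheses on $f$ throughout. Let $B_r=\{|x|\leq r\}$ and $S_r=\{|x|=r\}$, and put
$$\mathcal{R}(f)=\sup\{r\geq 0 : g(r)=g(0)\}\in[0,\infty].$$
Thus $f$ is constant on $B_{\mathcal{R}(f)}$, and $g'(r)>0$ for $r>\mathcal{R}(f)$.

\begin{thm}[Uniqueness of Isoperimetric Regions]
\label{thm:uniqueness}
Let $n\geq 2$. A set is an isoperimetric region if and only if it agrees, up to a null set, with a centered ball or with a ball contained in $B_{\mathcal{R}(f)}$.
\end{thm}

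The restriction $n\geq 2$ is not stated in the arXiv version of \cite{Ch}, but it is needed: on the line there are further minimizers exactly when $g$ is affine with nonzero slope on some interval. The appendix finds all minimizers for $n=1$.

We begin as in \cite{Ch}, using spherical symmetrization to reduce to a hypersurface of revolution with constant generalized mean curvature. At that point Chambers divides the generating curve into an upper and a lower arc, compares the two at equal heights, and shows through a sequence of continuation arguments and case distinctions that the curve would have to curl up. We replace all of that analysis with one function,
$$Y=y^{n-1}\bigl(\kappa-\lambda-g'(r)\psi(\alpha)\bigr).$$
Here $y$ and $r$ are the distances to the axis and to the origin, $\kappa$ and $\lambda$ are the principal curvatures, $\alpha$ is the angle between the normal and the radial direction, and $\psi$ is an explicit function depending only on $n$. The function $Y$ vanishes at both poles. A short computation gives $Y'\geq aY$ with $a$ bounded, and the inequality is strict wherever the density changes along the curve. The density is therefore constant along the curve, and both theorems follow.

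The reduction to an ODE was used before \cite{Ch} by Kolesnikov and Zhdanov \cite{KZ}, who obtained results for large volumes. Figalli and Maggi \cite{FM} treated small volumes for uniformly log-convex densities. The idea of comparing $\kappa$ with $\lambda$ comes from \cite{Ch}, where $\kappa\geq\lambda$ is proved on the upper arc, and for constant density $Y$ is the classical first integral for hypersurfaces of revolution with constant mean curvature. What is new here, to our knowledge, is the correction term $g'(r)\psi(\alpha)$ and the inequality that it produces.

Among later works, McGillivray \cite{McG} treated nonsmooth densities in the plane, and Silini \cite{Si} carried Chambers' method to hyperbolic space. Recently Johne and Silini \cite{JS} and Bai and Xia \cite{BX} used Heintze--Karcher inequalities to classify smooth closed embedded hypersurfaces of constant generalized mean curvature, with no symmetry assumption. They require an additional third-order condition on $g$, which fails for instance for $g(r)=\sqrt{1+r^2}$, so their results do not cover Theorem \ref{thm:main}.

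We use no result of \cite{Ch}. The outside ingredients are the general existence, regularity and symmetrization theorems stated in the next section, the Euclidean isoperimetric theorem, and the theorem of turning tangents for plane curves.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structure of Proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Until the appendix we assume that $n\geq2$, and we write $m=n-1$. For constant $f$ both theorems reduce to the Euclidean isoperimetric theorem, so we also assume that $f$ is not constant. Then $g$ is nondecreasing on $[0,\infty)$ and tends to infinity. The following known results hold for every smooth radial density with these two properties, whether or not it is log-convex.

\begin{thm}[Existence and Regularity of Minimizers]
\label{thm:regularity}
Isoperimetric regions exist for every weighted volume. After modification on a null set, each isoperimetric region $A$ has the following properties.
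\begin{enumerate}
\item $A$ is bounded and open, and consists of the points having a neighborhood almost all of which lies in $A$.
\item Its topological boundary, again denoted $\partial A$, is a smooth embedded hypersurface with $A$ on one side, outside a closed singular set of Hausdorff dimension at most $n-8$ (empty if $n\leq 7$).
\item At each point of $\partial A$, the set $A$ has a tangent cone with nonempty boundary. This boundary is regular in the sense of {\rm(2)} and has zero mean curvature. If the cone is a half-space, the point is not singular.
\item There is a constant $c$ such that, off the singular set,
\begin{equation}
\label{eq:cmc}
H_0+\nu\cdot\nabla\log f=c,
\end{equation}
where $\nu$ is the outward unit normal and $H_0$ is the sum of the principal curvatures, taken positive for balls.
\end{enumerate}
\end{thm}

Existence and boundedness are \cite[Theorems 3.3 and 5.9]{MP}, and \eqref{eq:cmc} comes from the first variation formula \cite[Section 2]{MP}. For regularity see \cite[Proposition 3.5, Corollary 3.8 and Remark 3.10]{Mo}, and for tangent cones see also \cite[Chapter 28]{Ma}. We always use the representative in (1).

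Call a set $A$ \emph{spherically symmetric} if
\begin{equation}
\label{eq:cap}
p\in A,\quad |q|=|p|,\quad q\cdot e_1\geq p\cdot e_1 \qquad\Longrightarrow\qquad q\in A.
\end{equation}
In other words, each nonempty slice $A\cap S_r$ is a spherical cap centered at $re_1$. This property is preserved on passing to the representative in (1). The \emph{spherical symmetrization} $A^\star$ of an arbitrary set $A$ is obtained by replacing each slice with such a cap of the same area.

\begin{thm}[Symmetrization {\cite[Theorem 6.2]{MP}}]
\label{thm:symmetrization}
We have $\Vol(A^\star)=\Vol(A)$ and $\Per(A^\star)\leq\Per(A)$.
\end{thm}

The main theorems will follow from the next statement.

\begin{prop}
\label{prop:sphere}
Let $A$ be a spherically symmetric isoperimetric region, and let $R=\sup_{x\in A}|x|$. If $R>\mathcal{R}(f)$, then $S_R\subset\partial A$.
\end{prop}

Fix such a region $A$. We first check that symmetry rules out singular points.

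\begin{lem}
\label{lem:smooth}
The boundary $\partial A$ is smooth everywhere.
\end{lem}
\begin{proof}
We may assume that $n\geq 8$. The singular set is invariant under rotations about the $e_1$ axis, and the orbit of a point off the axis has dimension $n-2>n-8$. So any singular point lies on the axis. A tangent cone $C$ at such a point is invariant under the same rotations, and for the same reason $\partial C$ is smooth off the axis. There it is a union of circular cones. The circular cone making an angle $\theta_0$ with $e_1$ has mean curvature $\pm(n-2)\cot\theta_0/|x|$, so only $\theta_0=\pi/2$ can occur. Hence $C$ is a half-space, and the point is not singular.
\end{proof}

By symmetry, $\partial A$ meets the $e_1e_2$ plane orthogonally, so the intersection is a disjoint union of smooth simple closed curves. By \eqref{eq:cap}, one of them passes through $(R,0)$, where $\nu=e_1$. Let $2\ell$ be its length, and let $\gamma(s)$ be its arclength parametrization with $\gamma(0)=(R,0)$ and $\gamma'(0)=(0,1)$. Write $y$ for the second coordinate of $\gamma$. Since $\gamma(-s)$ is the reflection of $\gamma(s)$ in the $e_1$ axis, $y(s)=0$ exactly when $\gamma(s)=\gamma(-s)$, that is, when $s\in\ell\mathbb{Z}$. Hence
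$$y(0)=y(\ell)=0,\qquad y>0\ \text{ on }(0,\ell).$$

We use the following notation along $\gamma$.
\begin{enumerate}
\item $\phi$ is the smooth function with $\phi(0)=0$ and $\gamma'=(-\sin\phi,\cos\phi)$. Thus $\nu=(\cos\phi,\sin\phi)$, and $\kappa=\phi'$ is the curvature of $\gamma$.
\item On $(0,\ell)$ we write $\gamma=(r\cos\theta,r\sin\theta)$ with $0<r\leq R$ and $0<\theta<\pi$, and we set $\alpha=\phi-\theta$.
\item On $(0,\ell)$ we set $\lambda=\sin\phi/y$. For $n\geq3$ this is the principal curvature of $\partial A$ in the $n-2$ directions of rotation. (It is the curvature of the canonical circle of \cite{Ch}.)
\end{enumerate}
On $(0,\ell)$ we then have
\begin{equation}
\label{eq:kinematics}
y'=\cos\phi,\qquad r'=-\sin\alpha,\qquad r\theta'=\cos\alpha,
\end{equation}
and \eqref{eq:cmc} reads
\begin{equation}
\label{eq:ode}
H_0=\kappa+(m-1)\lambda=c-g'(r)\cos\alpha.
\end{equation}

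The proposition rests on two lemmas.

\begin{lem}[Turning Lemma]
\label{lem:turning}
On $(0,\ell)$, the function $\lambda$ is bounded and $0\leq\alpha<\phi<\pi$.
\end{lem}

\begin{lem}[Monotonicity Lemma]
\label{lem:monotonicity}
There are a $C^1$ function $Y$ on $(0,\ell)$ which tends to $0$ at both endpoints, and a bounded continuous function $a$ on $(0,\ell)$, such that
$$Y'\geq aY,$$
with strict inequality wherever $g'(r)\,r'\neq0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:sphere}]
By Lemma \ref{lem:monotonicity}, the function $Y(s)\exp(-\int_0^s a)$ is nondecreasing and tends to $0$ at both ends of $(0,\ell)$. So $Y\equiv 0$, and the inequality is nowhere strict. Hence $g(r)$ is constant along $\gamma$, and equal to $g(R)$. Since $R>\mathcal{R}(f)$, we have $g(t)<g(R)$ for $0\leq t<R$. Thus $r\equiv R$, so $\gamma$ is the centered circle of radius $R$, and rotating it gives $S_R$.
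\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:uniqueness} for $n\geq2$]
Fix $\rho>0$, and let $A$ be any isoperimetric region with $\Vol(A)=\Vol(B_\rho)$. At least one exists by Theorem \ref{thm:regularity}. Let $R=\sup_{x\in A}|x|$, so that $\rho\leq R<\infty$.

Suppose that $R>\mathcal{R}(f)$. By Theorem \ref{thm:symmetrization}, $A^\star$ is a spherically symmetric isoperimetric region, and it has the same value of $R$. Proposition \ref{prop:sphere} gives
$$\Per(B_R)\leq\Per(A^\star)\leq\Per(B_\rho).$$
Since $\Per(B_t)$ is strictly increasing in $t$, we get $\rho=R$. Now $A$ is a subset of $B_\rho$ with the same volume, so $A=B_\rho$ up to a null set.

Suppose instead that $R\leq\mathcal{R}(f)$. Then $A$ and $B_\rho$ both lie in the closed ball on which $f$ is constant. They have equal Euclidean volumes, and the Euclidean perimeter of $A$ is at most that of $B_\rho$. By the Euclidean isoperimetric theorem, $A$ is a ball and $\Per(A)=\Per(B_\rho)$.

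In both cases $B_\rho$ is isoperimetric and $A$ has the stated form. Finally, any ball in $B_{\mathcal{R}(f)}$ has the same weighted volume and perimeter as the centered ball of equal radius, so it is isoperimetric as well.
\end{proof}

The next two sections prove the two lemmas.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Turning Lemma}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The lemma is a consequence of the positivity of $H_0$. Mean convexity of minimizers is due to Morgan and Pratelli \cite[Theorem 6.5]{MP}; we prove the form that we need.

\begin{proof}[Proof of Lemma \ref{lem:turning}]
The simple closed curve $\gamma$ points upward at its rightmost point, so it runs counterclockwise. By the theorem of turning tangents, $\phi(\ell)-\phi(-\ell)=2\pi$. Since $\phi$ is odd, $\phi(\ell)=\pi$. By l'H\^opital's rule, $\lambda=\sin\phi/y$ extends continuously to $[0,\ell]$, with $\lambda=\kappa$ at both endpoints. In particular, $\lambda$ is bounded.

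The curve lies in $B_R$ and touches $S_R$ at $s=0$, so $\kappa(0)\geq1/R$. Evaluating \eqref{eq:cmc} there gives $c=m\kappa(0)+g'(R)>g'(R)$. By convexity, $|\nabla\log f|\leq g'(R)$ on $B_R$, and hence
$$H_0\geq c-g'(R)>0\qquad\text{on }[0,\ell].$$

At a point where $\sin\phi=0$, we have $\phi'=H_0$ if the point is interior, and $\phi'=H_0/m$ if it is an endpoint. So $\phi'>0$ whenever $\phi$ equals $0$ or $\pi$, and therefore $\phi$ takes each of these values at most once on $[0,\ell]$. It takes them at $0$ and $\ell$, so $0<\phi<\pi$ on $(0,\ell)$. It follows that $-\pi<\alpha<\phi<\pi$.

Finally, $\sin\alpha=\nu\cdot(-\sin\theta,\cos\theta)$. If this were negative at some point, then the centered circle through that point would pass from the complement of $A$ into $A$ as $\theta$ increases, contrary to \eqref{eq:cap}. So $\sin\alpha\geq0$, which gives $\alpha\geq0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
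\section{Proof of Monotonicity Lemma}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminary Identities and Definitions}

We work on $(0,\ell)$ and put $D=\kappa-\lambda$. Differentiating $\lambda=\sin\phi/y$ gives $\lambda'=Dy'/y$. Since $H_0=D+m\lambda$, equations \eqref{eq:kinematics} and \eqref{eq:ode} yield
\begin{equation}
\label{eq:codazzi}
y^{-m}(y^mD)'=H_0'=g''(r)\sin\alpha\cos\alpha+g'(r)\,\alpha'\sin\alpha .
\end{equation}
Also $\lambda=\sin(\theta+\alpha)/y$ and $\theta'=\sin\theta\cos\alpha/y$, so
\begin{equation}
\label{eq:alpha}
\alpha'=D+\lambda-\theta'=D+\frac{\cos\theta\sin\alpha}{y}.
\end{equation}

Neither term on the right of \eqref{eq:codazzi} has a fixed sign. To correct for this, define $\psi:[0,\pi]\to\RR$ by $\psi(0)=0$ and
$$
\psi(t)=
\begin{cases}
\displaystyle\frac{1}{\sin^m t}\int_0^t\sin^{m+1}\tau\,d\tau, & 0<t\leq\pi/2,\\[2ex]
\psi(\pi/2)-\cos t, & \pi/2<t\leq\pi.
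\end{cases}
$$
Let $\sigma(t)=m\psi(t)\cot t$ for $0<t<\pi/2$, and let $\sigma(t)=0$ otherwise. Since $0<\psi(t)\leq t\sin t$ on $(0,\pi/2]$, both $\psi$ and $\sigma$ are continuous on $[0,\pi]$. Differentiating on each of the two intervals shows that $\psi$ is $C^1$ on $[0,\pi]$, with
\begin{equation}
\label{eq:psi}
\psi'(t)=\sin t-\sigma(t).
\end{equation}
It is immediate from the definitions that
\begin{equation}
\label{eq:signs}
\sigma(t)\geq0,\qquad \psi(t)+\cos t\geq0,\qquad\text{and}\qquad \psi(t)>0\ \text{ if } t>0 .
\end{equation}

\subsection{The Differential Inequality}

\begin{proof}[Proof of Lemma \ref{lem:monotonicity}]
Below, $g'$ and $g''$ are evaluated at $r$, while $\psi$ and $\sigma$ are evaluated at $\alpha$, which lies in $[0,\pi)$ by Lemma \ref{lem:turning}. Set
$$Y=y^m(D-g'\psi)\qquad\text{and}\qquad a=g'\sigma .$$
Then $Y$ is $C^1$, and $a$ is continuous, bounded and nonnegative. Since $D-g'\psi$ is bounded and $m\geq1$, the function $Y$ tends to $0$ at both endpoints.

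Using \eqref{eq:kinematics}, \eqref{eq:codazzi} and \eqref{eq:psi}, and then \eqref{eq:alpha}, we compute
\begin{align*}
y^{-m}Y'
&=g''\sin\alpha\,(\cos\alpha+\psi)+g'\Bigl(\sigma\alpha'-\frac{m\psi\cos\phi}{y}\Bigr)\\
&=g''\sin\alpha\,(\cos\alpha+\psi)+aD+\frac{g'\,T}{y},
\end{align*}
where
$$
T=\sigma\sin\alpha\cos\theta-m\psi\cos(\theta+\alpha)=
\begin{cases}
m\psi\sin\theta\sin\alpha, & 0\leq\alpha\leq\pi/2,\\
-m\psi\cos\phi, & \alpha>\pi/2 .
\end{cases}
$$
In the second case $\pi/2<\phi<\pi$ by Lemma \ref{lem:turning}. Hence $T\geq0$ everywhere, and $T>0$ wherever $\alpha>0$. The term containing $g''$ is nonnegative by \eqref{eq:signs} and the convexity of $g$. Since $y^mD\geq Y$ and $a\geq 0$, we conclude that
$$Y'\geq aY+y^{m-1}g'\,T .$$
The last term is nonnegative. It is positive wherever $g'(r)\,r'=-g'(r)\sin\alpha$ is not zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
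\section{Appendix: The Line}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The case $n=1$ is elementary; compare \cite[Section 4]{RCBM}. The following proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}
For $n=1$, the isoperimetric regions are, up to null sets, exactly the bounded intervals $(u,v)$ with $g'(-u)=g'(v)$. In particular, every centered interval is isoperimetric.
\end{prop}
\begin{proof}
Let $F(x)=\int_0^xf$, which is an odd increasing diffeomorphism of $\RR$, and let $J=f\circ F^{-1}$. Then $J$ is even and $J'=g'\circ F^{-1}$. So $J$ is convex, and it is nondecreasing on $[0,\infty)$.

Since $f\geq f(0)>0$, a set $A$ of finite weighted perimeter and finite weighted volume $M>0$ is, up to a null set, a finite union of bounded intervals. Let $u<v$ be its outermost endpoints. Then $M\leq F(-u)+F(v)$, and so
$$\Per(A)\geq J(F(-u))+J(F(v))\geq2J\Bigl(\frac{F(-u)+F(v)}{2}\Bigr)\geq2J\Bigl(\frac M2\Bigr).$$
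The right side is the perimeter of the centered interval of volume $M$. Equality holds throughout exactly when $A=(u,v)$ and $J$ is affine between $F(-u)$ and $F(v)$. The latter condition says that $g'(-u)=g'(v)$.
\end{proof}

If $g'$ takes no nonzero value twice, these intervals are the ones listed in Theorem \ref{thm:uniqueness}. If instead $g'(p)=g'(q)>0$ for some $0<p<q$, then $(-p,q)$ is an isoperimetric region that is neither centered nor contained in $B_{\mathcal{R}(f)}$.

\end{document}
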